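\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Loewner equation on hyperbolic manifolds]{The Loewner equation on complete hyperbolic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bracci, Contreras and D\'{\i}az-Madrigal which identifies the evolution families of a complete hyperbolic manifold with the flows of Herglotz vector fields. One direction comes from an estimate of the distance to a base point, the other from differentiating countably many trajectories.
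\end{abstract}

\maketitle

\section{Introduction}

The method introduced by Loewner \cite{Lo} describes families of univalent maps of the disc by a differential equation; see \cite[Chapter 6]{Po} for the classical theory. Bracci, Contreras and D\'{\i}az-Madrigal freed this equation from all normalizations, first in the disc \cite{BCD1} and then on complete hyperbolic manifolds \cite{BCD2}. The purpose of this note is to simplify the proof of the main theorem of \cite{BCD2}.

We begin with the objects involved. Let $M$ be a connected complex manifold with a Hermitian metric $\|\cdot\|$, let $\rho$ be the induced distance, and let $k_M$ be the Kobayashi pseudodistance. Fix $d\in[1,+\infty]$.

\begin{definition}\label{def-ev}
A family $(\vp_{s,t})_{0\le s\le t<+\infty}$ of holomorphic self-maps of $M$ is an {\sl evolution family of order $d$} if
\begin{enumerate}
\item $\vp_{s,s}={\sf id}_M$ and $\vp_{s,t}=\vp_{u,t}\circ\vp_{s,u}$ whenever $0\le s\le u\le t$;
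\item for each compact $K\subset M$ and each $T>0$ there is a non-negative $c_{K,T}\in L^d([0,T])$ with
\begin{equation}\label{ev}
\rho(\vp_{s,u}(z),\vp_{s,t}(z))\le\int_u^t c_{K,T}(\tau)\,d\tau
\end{equation}
for $z\in K$ and $0\le s\le u\le t\le T$.
\end{enumerate}
\end{definition}

A {\sl Herglotz vector field of order $d$} is a weak holomorphic vector field $G$ of order $d$ (Definition \ref{def-vf}) such that, for almost every $t\ge0$,
\begin{equation}\label{herg}
(dk_M)_{(z,w)}(G(z,t),G(w,t))\le0\quad\text{for all }z\ne w.
\end{equation}
If $k_M$ is $C^1$ off the diagonal, $dk_M$ is its differential. In general it denotes the Dini derivative recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
Let $M$ be complete hyperbolic. Each Herglotz vector field $G$ of order $d$ determines exactly one evolution family $(\vp_{s,t})$ of order $d$ such that, for all $z\in M$ and $s\ge0$,
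\begin{equation}\label{ode}
\frac{\de\vp_{s,t}(z)}{\de t}=G(\vp_{s,t}(z),t)\quad\text{for a.e. }t\ge s.
\end{equation}
Every evolution family of order $d$ arises in this way. If a weak holomorphic vector field $H$ satisfies \eqref{ode} for the same family, then $H(\cdot,t)=G(\cdot,t)$ on $M$ for almost every $t\ge0$.
\end{theorem}

The main theorem of \cite{BCD2} is the case in which $d=\infty$ and $k_M$ is $C^1$ off the diagonal. Both restrictions were removed by Arosio and Bracci \cite{AB}. We prove the general form, since it needs no separate argument.

In \cite{BCD2}, global existence of the flow is obtained by comparing the escaping times of different solutions, and holomorphy by means of the variational equation. For the converse, a limit point of the difference quotients of $\vp_{t,t+h}$ is chosen in each chart by a measurable selection theorem. Univalence of the maps $\vp_{s,t}$ is then proved, and is used to glue the local fields and to obtain uniqueness and \eqref{herg}. The proof in \cite{AB} keeps this scheme, refers to \cite{BCD2} for most of its steps, and adds the Hardy--Littlewood maximal theorem.

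Here the scheme is replaced by two observations. First, if \eqref{herg} is applied to one solution and one {\sl motionless} point, instead of two solutions, it bounds the solution explicitly (Lemma \ref{growth}). This gives at once global existence and the uniformity in $s$ and $z$ required in \eqref{ev}. Second, countably many trajectories of an evolution family occupy a dense subset of $M$ at {\sl every} positive time, and at almost every time they are all differentiable. This forces the difference quotients to converge on the whole of $M$. There is then nothing to select or to glue, and \eqref{herg} and uniqueness follow directly. We use neither univalence, nor Gronwall's lemma, nor the joint continuity of $(s,t)\mapsto\vp_{s,t}$. The converse holds on every complex manifold (Proposition \ref{ev-to-her}), and univalence becomes a corollary (Proposition \ref{univalent}).

Several ingredients are borrowed. The difference quotients, and the way they yield \eqref{ode}, come from \cite{BCD2}. The Dini derivative of $k_M$, the $L^d$ bound by Lebesgue differentiation, and Step 4 of Section \ref{converse} are as in \cite{AB}. Lemma \ref{picard} is the usual Picard iteration; for planar domains it is in \cite[Section 2]{CDG}, where the flows of semicomplete weak holomorphic vector fields are also characterized. Lemma \ref{growth} adapts to $k_M$ the standard a priori estimate for dissipative equations in Banach spaces (see \cite{De} for that theory). The use of Vitali's theorem to make an exceptional set of times independent of the point is classical for Loewner chains in the disc \cite[Chapter 6]{Po}.

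\section{The Kobayashi distance, weak holomorphic vector fields and local flows}\label{prelim}

We use two standard facts about the Kobayashi pseudodistance (see \cite{Ab} or \cite{Ko}). Holomorphic maps do not increase it, and its closed balls are compact when $M$ is complete hyperbolic. On the unit disc it is normalized so that the distance from $0$ to $r\in(0,1)$ is $\artanh r$.

By a {\sl chart centered at $p$} we mean a holomorphic chart which sends $p$ to $0$ and whose image contains the closed Euclidean ball of radius $3$ in $\C^n$. We identify points and tangent vectors with their coordinates, and write $B_r=\{|z|<r\}$. On $\overline{B_3}$, the metric $\|\cdot\|$ and the distance $\rho$ are comparable to the Euclidean ones. Affine discs of radius $1$ with center in $B_2$ lie in $B_3$, so
\begin{equation}\label{lip}
k_M(z,w)\le\artanh|z-w|\le2|z-w|\quad\text{if }z,w\in B_2,\ |z-w|\le\tfrac12 .
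\end{equation}
By the triangle inequality, $k_M$ is therefore locally Lipschitz on $M\times M$.

Following \cite{AB}, for $\xi\in T_zM$ and $\eta\in T_wM$ we put
\begin{equation}\label{dini}
(dk_M)_{(z,w)}(\xi,\eta):=\liminf_{h\to0^+}\frac{k_M(\alpha(h),\beta(h))-k_M(z,w)}{h},
\end{equation}
where $\alpha,\beta$ are any curves starting at $z,w$ with right derivatives $\xi,\eta$ at $h=0$. By \eqref{lip}, another choice of curves changes the numerator only by $o(h)$. Where $k_M$ is differentiable, \eqref{dini} is its usual differential. Taking $\alpha=\beta$ shows that the inequality in \eqref{herg} holds automatically for $z=w$.

\begin{definition}\label{def-vf}
A {\sl weak holomorphic vector field of order $d$} is a map $G:M\times[0,+\infty)\to TM$ such that
\begin{enumerate}
\item $G(\cdot,t)$ is a holomorphic vector field for each $t$;
\item $G(z,\cdot)$ is Lebesgue measurable for each $z$;
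\item for each compact $K\subset M$ and each $T>0$ there is a non-negative $C_{K,T}\in L^d([0,T])$ with $\sup_{z\in K}\|G(z,t)\|\le C_{K,T}(t)$ for almost every $t\in[0,T]$.
\end{enumerate}
A {\sl solution} is a locally absolutely continuous curve $x$ in $M$ which satisfies $x'(t)=G(x(t),t)$ almost everywhere.
\end{definition}

\begin{lemma}\label{picard}
Let $G$ be a weak holomorphic vector field.
\begin{enumerate}
\item[(a)] Two solutions on $[s,t]$ which agree at $s$ are equal.
\item[(b)] Given a compact $K\subset M$ and $T>0$, there are $\delta>0$ and an open set $V\supset K$ with the following property. For all $s\in[0,T]$ and $z\in V$ there is a solution on $[s,s+\delta]$ with $x(s)=z$, and its value at each fixed time is holomorphic in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chart and $T>0$. Take $C\in L^1([0,T+1])$ such that $|G(\cdot,t)|\le C(t)$ on $B_3$ for almost every $t$. For such $t$, the Cauchy estimate on discs of radius $1$ shows that $G(\cdot,t)$ is $C(t)$-Lipschitz on $B_2$. Choose $\delta\in(0,1)$ with $\int_s^{s+\delta}C\le\frac12$ for all $s\in[0,T]$. For $z\in B_1$ and $t\in[s,s+\delta]$ set
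\[
x_0(z,t)=z,\qquad x_{m+1}(z,t)=z+\int_s^tG(x_m(z,\tau),\tau)\,d\tau .
\]
By induction, $|x_m-z|\le\frac12$, and $x_m$ is continuous in $t$ and holomorphic in $z$: the integrand is measurable in $\tau$, holomorphic in $z$ and dominated by $C$. The Lipschitz bound gives $|x_{m+1}-x_m|\le2^{-m-1}$. Thus $(x_m)$ converges uniformly, and its limit is a solution which is holomorphic in $z$.

Suppose that two solutions $x,y$ agree at a time $s\le T$, and center the chart at $x(s)$. On some interval $[s,s+\varepsilon]$ with $0<\varepsilon\le\delta$ both stay in $B_2$. There $\sup|x-y|\le\frac12\sup|x-y|$, so $x=y$. Applying this at the last time up to which two solutions coincide proves (a). For (b), cover $K$ by the balls $B_1$ of finitely many charts, let $V$ be their union, and take the least $\delta$. By (a), the solutions agree where the balls overlap.
\end{proof}

\section{From a Herglotz vector field to its evolution family}\label{direct}

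\begin{proposition}\label{her-to-ev}
Let $G$ be a Herglotz vector field of order $d$ on a complete hyperbolic manifold $M$. Then exactly one evolution family of order $d$ satisfies \eqref{ode}.
\end{proposition}

Fix a point $p\in M$ and a chart centered at $p$, and put $g(t):=2|G(p,t)|$. This function is integrable on bounded intervals. The proposition rests on the following estimate.

\begin{lemma}\label{growth}
Every solution $x:[s,t]\to M$ satisfies
\[
k_M(x(t),p)\le k_M(x(s),p)+\int_s^tg(\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
The function $f(\tau):=k_M(x(\tau),p)$ is absolutely continuous, since $k_M$ is locally Lipschitz. For almost every $\tau$, the derivative $f'(\tau)$ exists, $x'(\tau)=G(x(\tau),\tau)$, and \eqref{herg} holds at time $\tau$. Fix such a $\tau$, and let $\beta(h):=hG(p,\tau)$ in the chart centered at $p$. For small $h>0$ we have $k_M(\beta(h),p)\le hg(\tau)$ by \eqref{lip}, so the triangle inequality gives
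\[
\frac{f(\tau+h)-f(\tau)}{h}\le\frac{k_M(x(\tau+h),\beta(h))-k_M(x(\tau),p)}{h}+g(\tau).
\]
Taking the lower limit as $h\to0^+$, we get
\[
f'(\tau)\le(dk_M)_{(x(\tau),p)}\big(G(x(\tau),\tau),G(p,\tau)\big)+g(\tau)\le g(\tau).
\]
Now integrate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{her-to-ev}]
Write $\vp_{s,t}(z)$ for the value at time $t$ of the solution with $x(s)=z$, whenever it exists. This is unambiguous by Lemma \ref{picard}(a). Fix $R,T>0$ and set
\[
\Omega:=\{z:k_M(z,p)<R\},\qquad K:=\Big\{z:k_M(z,p)\le R+\int_0^Tg\Big\}.
\]
The set $K$ is compact because $M$ is complete hyperbolic. By Lemma \ref{growth}, a solution which starts in $\Omega$ at any time $s\in[0,T]$ cannot leave $K$ up to time $T$.

Let $\delta$ be given by Lemma \ref{picard}(b) for $K$ and $T$, and divide $[s,T]$ into finitely many intervals of length at most $\delta$. We can apply that lemma on each interval in turn, since at the end of each one the solutions issuing from $\Omega$ are still in $K$. Hence for $0\le s\le t\le T$ the map $\vp_{s,t}$ is defined on $\Omega$, takes values in $K$, and is holomorphic, being a finite composition of holomorphic maps. Moreover, for $z\in\Omega$ and $0\le s\le u\le t\le T$,
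\[
\rho(\vp_{s,u}(z),\vp_{s,t}(z))\le\int_u^t\|G(\vp_{s,\tau}(z),\tau)\|\,d\tau\le\int_u^tC_{K,T}(\tau)\,d\tau .
\]
Here $T$ is arbitrary, and every compact set lies in $\Omega$ for large $R$. So all the $\vp_{s,t}$ are holomorphic self-maps of $M$, and \eqref{ev} holds. Lemma \ref{picard}(a) gives property (1) of Definition \ref{def-ev}. It also gives uniqueness, because by \eqref{ev} the trajectories of any evolution family satisfying \eqref{ode} are solutions.
\end{proof}

\section{From an evolution family to its Herglotz vector field}\label{converse}

\begin{proposition}\label{ev-to-her}
Let $(\vp_{s,t})$ be an evolution family of order $d$ on a complex manifold $M$. There is a null set $N\subset[0,+\infty)$ such that the right derivative
\begin{equation}\label{defG}
G(z,t):=\frac{\de}{\de h}\Big|_{h=0^+}\vp_{t,t+h}(z)\in T_zM
\end{equation}
exists for all $z\in M$ and $t\notin N$. Extended by zero for $t\in N$, the map $G$ is a Herglotz vector field of order $d$ satisfying \eqref{ode}. Any weak holomorphic vector field $H$ satisfying \eqref{ode} has $H(\cdot,t)=G(\cdot,t)$ for almost every $t$.
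\end{proposition}

\begin{proof}
Choose compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $M$, and put $c_j:=c_{K_j,j}$. By \eqref{ev}, each trajectory $t\mapsto\vp_{s,t}(z)$ is locally absolutely continuous, hence differentiable almost everywhere, and
\begin{equation}\label{move}
\rho(z,\vp_{s,t}(z))\le\int_s^tc_j(\tau)\,d\tau\quad\text{for }z\in K_j,\ 0\le s\le t\le j.
\end{equation}
In particular, $\vp_{s,t}(z)\to z$ as $s\uparrow t$. Hence, if $A$ is a fixed countable dense subset of $M$, the set
\[
D_t:=\{\vp_{q,t}(a):a\in A,\ q\in\Q\cap[0,t)\}
\]
is dense in $M$ for every $t>0$, since its closure contains $A$.

There are only countably many pairs $(q,a)$ and indices $j$. So there is a null set $N$, containing $0$, such that for every $t\notin N$:
\begin{enumerate}
\item[(i)] the curve $\tau\mapsto\vp_{q,\tau}(a)$ is differentiable at $t$, for all $a\in A$ and $q\in\Q\cap[0,t)$;
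\item[(ii)] $\frac1h\int_t^{t+h}c_j\to c_j(t)<+\infty$ as $h\to0^+$, for all $j>t$.
\end{enumerate}

\smallskip
{\bf 1.} {\sl For $t\notin N$, formula \eqref{defG} defines a holomorphic vector field on $M$.} Fix a chart. By \eqref{move} and (ii), $\rho(z,\vp_{t,t+h}(z))=O(h)$ uniformly for $z\in B_1$. Hence, for small $h>0$, we have $\vp_{t,t+h}(B_1)\subset B_2$, and the holomorphic maps
\[
Q_h(z):=\frac{\vp_{t,t+h}(z)-z}{h},\qquad z\in B_1,
\]
are uniformly bounded. By the Cauchy estimates they are equicontinuous on compact subsets of $B_1$. At a point $z=\vp_{q,t}(a)$ of $D_t\cap B_1$,
\[
Q_h(z)=\frac{\vp_{q,t+h}(a)-\vp_{q,t}(a)}{h},
\]
which converges as $h\to0^+$ by (i). Since $D_t$ is dense, $Q_h$ converges locally uniformly on $B_1$, and the limit is holomorphic. The velocity of a curve does not depend on the chart, so the claim follows.

\smallskip
{\bf 2.} {\sl $G$ satisfies \eqref{ode}.} We have $\vp_{s,t+h}(z)=\vp_{t,t+h}(\vp_{s,t}(z))$. So at each $t\ge s$ outside $N$, the trajectory $\tau\mapsto\vp_{s,\tau}(z)$ has right derivative $G(\vp_{s,t}(z),t)$. It is differentiable almost everywhere, which gives \eqref{ode}.

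\smallskip
{\bf 3.} {\sl $G$ is a weak holomorphic vector field of order $d$.} For $z\in K_j$ and $t\in[0,j)\setminus N$, by \eqref{move} and (ii),
\[
\|G(z,t)\|=\lim_{h\to0^+}\frac{\rho(z,\vp_{t,t+h}(z))}{h}\le c_j(t).
\]
As for measurability, the continuity of $G(\cdot,t)$ gives, for all $z$ and $t$,
\[
G(z,t)=\lim_{m\to\infty}G\big(\vp_{\lfloor mt\rfloor/m,\,t}(z),t\big).
\]
On each interval $[\frac im,\frac{i+1}m)$, the $m$-th term agrees almost everywhere with the velocity of the absolutely continuous curve $t\mapsto\vp_{i/m,t}(z)$, by Step 2. So each term is measurable in $t$, and hence so is the limit.

\smallskip
{\bf 4.} {\sl $G$ satisfies \eqref{herg}.} For $t\notin N$, use in \eqref{dini} the curves $\alpha(h)=\vp_{t,t+h}(z)$ and $\beta(h)=\vp_{t,t+h}(w)$. The numerator is non-positive, because $\vp_{t,t+h}$ is a holomorphic self-map of $M$.

\smallskip
{\bf 5.} {\sl $G$ is unique.} Apply \eqref{ode}, for $G$ and for $H$, to the countably many trajectories $t\mapsto\vp_{q,t}(a)$. For almost every $t$ this shows that the continuous vector fields $G(\cdot,t)$ and $H(\cdot,t)$ agree on $D_t$, and therefore on $M$.
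\end{proof}

Propositions \ref{her-to-ev} and \ref{ev-to-her} together prove Theorem \ref{main}.

\begin{remark}
In \cite{AB}, condition \eqref{herg} is replaced by the requirement that $G(\cdot,t)$ generate a semigroup of holomorphic self-maps for almost every $t$, and the two conditions are shown to be equivalent on complete hyperbolic manifolds. This also follows from the above. If a holomorphic vector field $X$ satisfies \eqref{herg}, then Proposition \ref{her-to-ev}, applied to $G(z,t)=X(z)$, produces the semigroup. Conversely, the argument of Step 4 applies to the orbits of any such semigroup.
\end{remark}

\section{Univalence}

Although it was not needed above, the univalence proved in \cite{BCD2} for taut manifolds is now immediate.

\begin{proposition}\label{univalent}
All the maps of an evolution family of order $d$ on a complex manifold are injective.
\end{proposition}

\begin{proof}
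Let $G$ be given by Proposition \ref{ev-to-her}, and suppose that $\vp_{s,t}(z)=\vp_{s,t}(w)$. Consider the weak holomorphic vector field equal to $-G(\cdot,t-\tau)$ at times $\tau\le t$ and to $0$ afterwards. The curves $\tau\mapsto\vp_{s,t-\tau}(z)$ and $\tau\mapsto\vp_{s,t-\tau}(w)$ are solutions for this field on $[0,t-s]$, and they agree at $\tau=0$. By Lemma \ref{picard}(a) they agree at $\tau=t-s$, that is, $z=w$.
\end{proof}

\end{document}
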